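# Quasi-periodicity of Boltzmann's billiard for arbitrary centrifugal force

Claude

*Autonomous unpublished manuscript*

**Abstract.** Felder proved that Boltzmann's billiard without centrifugal force has the Poncelet property and is quasi-periodic, with non-zero twist on a dense open set of levels. This gives invariant tori for sufficiently weak centrifugal force. We remove the smallness assumption. Invariant tori have positive measure at every negative energy whenever the net force on the wall is attractive. For a centrifugal force of any strength, they fill all but an arbitrarily small part of the energy surface once the accessible annulus is wide enough, uniformly in the strength. In the integrable case we show that the twist never vanishes at negative energy, and we count the Poncelet families of each period. Finally, we show that a small centrifugal force destroys each of these families and splits the separatrix transversally.

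## 1. Introduction

### 1.1 The system

A particle moves in the half-plane $y\ge1$ with Hamiltonian
$$H=\tfrac12(p_x^2+p_y^2)+V(r),\qquad V(r)=-\frac1r+\frac g{2r^2},\qquad r^2=x^2+y^2,$$
and is reflected elastically at the wall $y=1$. Boltzmann [B] proposed this as an ergodic system.

Call an energy *admissible* if $E_{\min}(g)<E<0$, where $E_{\min}=g/2-1$ for $g\le1$ and $E_{\min}=-1/(2g)$ for $g\ge1$. The energy surface is then compact. Its Liouville measure is $dx\,dy\,d\beta$, where $\beta$ is the direction of the velocity. Writing $p=p_x$, the collision map $\Phi_g$ acts on
$$\Sigma=\{(x,p):\ \tfrac12p^2+V(\sqrt{1+x^2})<E\}$$
and preserves $dx\wedge dp$.

Call an orbit *quasi-periodic* if its collisions lie on finitely many closed $C^1$ curves in $\Sigma$, on each of which an iterate of $\Phi_g$ is conjugate to an irrational rotation. Let $\mathcal Q(g,E)$ be the normalised inner Liouville measure of the union of these orbits. They are not dense. So if $\mathcal Q>0$, neither the flow nor $\Phi_g$ is ergodic.

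### 1.2 Known results

For $g=0$, Gallavotti and Jauslin [GJ] found the second integral $D=L^2-2A_2$, where $L=xp_y-yp_x$ and $A_2=-p_xL-y/r$. Substituting $y=1$ gives, at each collision,
$$c:=D+2E=r^2p_y^2. \tag{1}$$
Put $R^2=1+2Ec$.

Felder [F] proved that the regular complex level sets have genus one and that $\Phi_0$ acts on them by translation. This gives the *Poncelet property*: if one orbit on a level is periodic, then all are, with the same period. By [F, Theorem 6], the regular real levels form three regions:
$$\mathrm I:\ |D|<2,\ c>0;\qquad \mathrm{II}_+:\ D>2,\ E>-\tfrac12,\ R^2>0;\qquad \mathrm{II}_-:\ D<-2,\ c>0.$$
For $E\ge0$ the orbits are continued projectively. Region $\mathrm{II}_-$ requires $E>1$.

A level in $\mathrm I$ is one circle. A level in $\mathrm{II}_+$ consists of two circles exchanged by $\Phi_0$. Felder gives an explicit rotation number $\alpha(D,E)$, real analytic on each region, and shows that $\partial_D\alpha\ne0$ on a dense open set. Non-vanishing of this derivative is part of Conjecture 1 of [GJ]. KAM theory then gives invariant tori for sufficiently small $g$. Felder concludes that one needs a sufficiently large centrifugal term to hope for ergodicity.

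Later work includes the following.

- Gasiorek and Radnović [GR] found Cayley-type periodicity conditions, caustics and the topology of the foliation for $g=0$.
- Jaud and Zhao [JZ1, JZ2] extended the Poncelet property to focused conic walls, again for $g=0$.
- Plum, Takeuchi and Zhao [PTZ] studied $g\neq0$ numerically. They record non-ergodicity for small $|g|$ and ask whether the system is ergodic for some value of the coupling constants.
- De Blasi, Takeuchi and Terracini [DTT] proved chaos for small $g<0$ at positive energy, with the particle on the centre's side of the wall. Their orbits wind around the singularity, which is inaccessible here.

To my knowledge, non-ergodicity had been proved only for small $|g|$, and chaos had not been proved at negative energy.

### 1.3 New results

**Theorem A (quasi-periodicity without a smallness assumption on $g$).**

1. If $g<1$, then $\mathcal Q(g,E)>0$ for every admissible $E$.
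2. For every $\delta>0$ there is $\mu_0>0$, independent of $g$, such that $\mathcal Q(g,E)\ge1-\delta$ for all $g\ge0$ and all admissible $E$ with
$$\mu:=\frac{2|E|}{\sqrt{1+2gE}}\le\mu_0 .$$

The condition $g<1$ says that the net force is attractive at every point of the wall. The number $2/\mu$ is the width of the annulus $\{V\le E\}$.

**Corollary.** For every real $g$, the system is non-ergodic at all negative energies close enough to $0$. Moreover, there is an absolute constant $C$ such that the system can be ergodic at an admissible energy only if
$$g\ge1\quad\text{and}\quad E-E_{\min}(g)<Cg^{-3}.$$

*Proof.* Take $\delta=1/2$. For fixed $g$, $\mu\to0$ as $E\to0$. If $g\ge1$ and $\mu>\mu_0$, then $2g(E-E_{\min})=1+2gE<4E^2/\mu_0^2<(\mu_0g)^{-2}$. ∎

Thus no choice of coupling constants makes the system ergodic on almost every compact energy surface. For large $g$, at most a fraction $O(g^{-2})$ of the admissible energies can be ergodic. I do not decide ergodicity in this remaining window, and $\mu_0$ is not made explicit.

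The next theorem sharpens [F, Theorem 6]. For $-1<E<0$ put
$$\rho_1(E)=\frac1\pi\arccos\sqrt{\max(0,-1-2E)},\qquad \rho_2(E)=\frac1\pi\arccos\min(1,-2E).$$

**Theorem B (twist everywhere).** Let $g=0$.

1. $\partial_D\alpha\ne0$ at every point of $\mathrm I\cup\mathrm{II}_+$, in particular on every regular level of negative energy. In $\mathrm{II}_-$, the derivative has a zero for each $E>1$.
2. Fix $-1<E<0$. The rotation number $\rho$, normalised by (7) below, is an increasing function of $D$ on each region. It maps the levels in $\mathrm I$ bijectively onto $(0,\rho_1(E))$, and those in $\mathrm{II}_+$ onto $(0,\rho_2(E))$.
3. The number of regular levels of period $n$ at this energy is
$$\#\{k/n\in(0,\rho_1)\}+\#\{k/q\in(0,\rho_2):\operatorname{lcm}(2,q)=n\},$$
with all fractions in lowest terms. A period $n\ge3$ occurs on a regular level if and only if $E>-\frac12(1+\cos^2\frac\pi n)$.

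The last theorem shows that the Poncelet property and integrability are lost for small $g\neq 0$.

**Theorem C.**

1. Every regular level of period $n$ at negative energy has a neighbourhood in $\Sigma$ in which, for all sufficiently small $g\ne0$, the map $\Phi_g^n$ has a finite, non-zero number of fixed points.
2. For every $E\in(-\frac12,0)$ and all sufficiently small $g\ne0$, the vertical bouncing orbit has a transverse homoclinic orbit. Hence $\Phi_g$ has a horseshoe and positive topological entropy.

Auxiliary notation below is local to each section.

## 2. The KAM input

Let $\mathbb T=\mathbb R/2\pi\mathbb Z$, and let $B\subset\operatorname{int}B'$ be compact intervals. Let $\omega$ be real analytic on $B'$ with $\omega'\ne0$. Let $F_n:\mathbb T\times B'\to\mathbb T\times\mathbb R$ be smooth exact symplectic embeddings.

Call a point *good* for $F_n$ if it lies on a closed $C^1$ curve that is invariant under an iterate of $F_n$, and on which that iterate is conjugate to an irrational rotation.

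We use the following standard form of the KAM theorem ([AKN, §6.3]; see [P], and [S] for maps).

**KAM theorem.** *If $F_n\to(\varphi+\omega(I),I)$ in $C^\infty$, then the good points cover $\mathbb T\times B$ up to a set whose area tends to $0$.*

We also need the corresponding version of Moser's small twist theorem.

**Lemma 1.** *The same conclusion holds if $F_n=\mathrm{id}+\lambda_nX_n$, where $0<\lambda_n\to0$ and $X_n\to(\omega(I),0)$ in $C^\infty$.*

*Proof.* Let $N=\lfloor1/\lambda_n\rfloor$. The iterates $F_n^j$, $j\le N$, form Euler's scheme with step $\lambda_n$ for the vector field $X_n$. Their derivatives form Euler's scheme for the variational equations. By Gronwall's inequality, these iterates are defined on a slightly smaller annulus. There $F_n^N$ converges in every $C^k$ to the time-one map $(\varphi+\omega(I),I)$. Apply the KAM theorem to $F_n^N$. ∎

## 3. Proof of Theorem A(1)

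We study orbits that nearly slide along the wall. The method is Lazutkin's [L]; Zharnitsky [Z] developed it for general impact systems.

Put $q=y-1$ and
$$W(x,q)=V\big(\sqrt{x^2+(1+q)^2}\big),\qquad K(x,p)=\tfrac12p^2+W(x,0).$$
Since $g<1$, we have $V'(r)=(r-g)/r^3>0$ for $r\ge1$. Hence $\partial\Sigma=\{K=E\}$ is a regular closed orbit of $K$.

Let $\theta\in\mathbb T$ be the angle variable of $K$ near this orbit. Let $\Omega(K)>0$ be the frequency, and write $\Omega=\Omega(E)$. On $\partial\Sigma$ the normal force
$$f(\theta)=W_q(x,0)=V'(r)/r$$
is positive and analytic.

Describe a collision by $(\theta,v)$, where $v=\dot q(0)$ and $K=E-v^2/2$. The function $q(t)/t$ is analytic in $(t,\theta,v)$. It vanishes at $t=v=0$, where its $t$-derivative is $-f/2\ne0$. By the implicit function theorem, the return time $\tau$ is analytic near $v=0$, and $\tau=2v/f+O(v^2)$.

So the collision map $(\theta,v)\mapsto(\theta_1,v_1)$ extends analytically across $v=0$, where it is the identity. The remainders in its expansions below are analytic functions divisible by the stated powers.

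For $0\le t\le\tau$ we have $q=O(v^2)$. Therefore $(x,p)$ follows the vector field of $K$ up to $O(v^2)$, and
$$\theta(t)=\theta+\Omega t+O(v^3),\qquad \ddot q=-f-\Omega f't+O(v^2),$$
with $f,f'$ evaluated at $\theta$. The equations $q(\tau)=0$ and $v_1=-\dot q(\tau)$ give
$$v=\tfrac12f\tau+\tfrac16\Omega f'\tau^2+O(v^3),\qquad v_1=-v+f\tau+\tfrac12\Omega f'\tau^2+O(v^3).$$
Thus $v_1=v+\frac16\Omega f'\tau^2+O(v^3)$, and
$$\frac{v_1}v=1+\frac{\Omega f'\tau}{3f}+O(v^2)=\Big(\frac{f(\theta_1)}{f(\theta)}\Big)^{1/3}+O(v^2).$$

Set $w=vf^{-1/3}$ and $\varphi=\kappa\int_0^\theta f^{2/3}$, with $\kappa>0$ chosen so that $\varphi$ has period $2\pi$. Then
$$\varphi_1=\varphi+2\kappa\Omega w+O(w^2),\qquad w_1=w+O(w^3). \tag{2}$$

The invariant area form is $\pm v\,d\theta\wedge dv/\Omega(E-v^2/2)$. This is a constant multiple of $wA\,d\varphi\wedge dw$ with $A=1+O(w^2)$. Replace $w$ by
$$\Big(2\int_0^wsA(\varphi,s)\,ds\Big)^{1/2}=w+O(w^3).$$
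Then (2) still holds, and the map preserves $w\,d\varphi\wedge dw$. It is exact because it fixes the circle $w=0$.

Finally put $w=\lambda\sqrt I$ with $I\in[\frac12,3]$. The map is exact symplectic in $(\varphi,I)$ and equals
$$\mathrm{id}+\lambda\big(2\kappa\Omega\sqrt I+O(\lambda),\ O(\lambda)\big)$$
in every $C^k$. By Lemma 1, the good points have positive area for small $\lambda$. Their orbits have positive Liouville measure. ∎

## 4. Proof of Theorem A(2)

We compare the system with the integrable one whose wall passes through the centre. The twist of that system tends to $0$ at one end of the parameter range and to $\infty$ at the other. Both limits have to be controlled.

Rescale lengths by $2|E|$, and rescale time so that the attraction keeps coefficient $1$. The energy becomes $-\frac12$, the wall becomes $y=h=2|E|$, and $g$ becomes $\gamma=2|E|g\in[0,1)$. Put $\varepsilon=\sqrt{1-\gamma}$, so that $h=\varepsilon\mu$. The energy equation is
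$$p_x^2+p_y^2=\frac{\varepsilon^2-(r-1)^2}{r^2}.$$

### 4.1 Free arcs

Write $|L|=\varepsilon\ell$ with $0<\ell<1$; this omits a null set. Put
$$m=\sqrt{1-\ell^2},\qquad G=\sqrt{L^2+\gamma}=\sqrt{1-\varepsilon^2m^2}.$$
The radial motion is that of the Kepler problem with angular momentum $G$:
$$r=\frac{G^2}{1+\varepsilon m\cos\varphi},\qquad p_r=\frac{\varepsilon m\sin\varphi}G,\qquad \dot\varphi=\frac G{r^2}. \tag{3}$$
Define $I=(1-G)/\varepsilon^2$. Then
$$G=1-\varepsilon^2I,\qquad \ell^2=1-2I+\varepsilon^2I^2,\qquad d\ell/dI=-G/\ell .$$
Differentiating (3) gives $dr\wedge dp_r=dG\wedge d\varphi=\varepsilon^2d\varphi\wedge dI$.

An *arc* is a free orbit segment crossing the upper half-plane from one half of the $x$-axis to the other. Label it by its initial value of $(\varphi,I)$. Mirror images under $x\mapsto-x$ have the same label.

The polar angle $\theta$ satisfies $|\dot\theta|=\varepsilon\ell/r^2$. So the value of $(\varphi,I)$ at the end of the arc is
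$$\mathcal R(\varphi,I)=(\varphi+\omega_\varepsilon(I),I),\qquad \omega_\varepsilon=\frac{\pi G}{\varepsilon\ell}=\pi\sqrt{1+\frac\gamma{\varepsilon^2\ell^2}} . \tag{4}$$

### 4.2 The reflection

In this subsection $\ell$ ranges over a fixed compact subset of $(0,1)$. All estimates are uniform in $\varepsilon$.

Near the positive $x$-axis set $x=1+\varepsilon X$, $y=\varepsilon Y$ and $(p_x,p_y)=\varepsilon(P_X,P_Y)$. The wall is $Y=\mu$. The motion, with unchanged time, takes place on the zero level of
$$\mathcal H=\frac{P_X^2+P_Y^2}2+\frac{\varrho^2-1}{2r^2},\qquad \varrho=\frac{r-1}\varepsilon=\frac{2X+\varepsilon(X^2+Y^2)}{1+r}.$$
On $Y=0$, formula (3) reads
$$X=-\frac{m\cos\varphi+\varepsilon m^2}{1+\varepsilon m\cos\varphi},\qquad P_X=\frac{m\sin\varphi}G,\qquad |P_Y|=\frac\ell r,$$
and $dX\wedge dP_X=d\varphi\wedge dI$. Since $G\ge\ell$, we have $\ell^2/2\le r\le2$. So all these expressions are analytic for $\varepsilon$ in the closed interval $[0,1]$.

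For small $\mu$, each arc meets the wall exactly twice, transversally. Indeed, $y\le h$ forces $\sin\theta\le2\varepsilon\mu/\ell^2$. Since $|\dot\theta|\ge\varepsilon\ell/4$, this happens only within time $O(\mu)$ of an end of the arc. During that time $|P_Y|$ stays bounded away from $0$.

Define a map $S$ as follows. Start at the end of an arc and flow backwards to $Y=\mu$. Reverse $P_Y$, and flow backwards again to $Y=0$. The result is the initial point of the reflected arc. Successive arcs of a billiard orbit therefore have labels related by
$$F=S\circ\mathcal R .$$

By transversality, $S$ is analytic in $(\varphi,I,\varepsilon,\mu)$ for $\varepsilon\in[0,1]$ and small $|\mu|$. It is the identity for $\mu=0$. It is exact symplectic, being a composition of Hamiltonian flows with $Y$ as time. We need two further properties.

**(a)** At $\varepsilon=0$ we have $\mathcal H=\frac12(P_X^2+P_Y^2+X^2-1)$. So $S$ preserves $|P_Y|=\ell$, and hence $I$. The $I$-component of $S-\mathrm{id}$ thus vanishes both for $\mu=0$ and for $\varepsilon=0$. Therefore, in every $C^k$,
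$$S(\varphi,I)=(\varphi+O(\mu),\ I+O(\varepsilon\mu)). \tag{5}$$

**(b)** To first order in $\mu$, the map $S$ moves $(X,P_X)$ backwards along the flow for time $2\mu/|P_Y|$. Regard $|P_Y|$ as a function of $(X,P_X)$ on $\{\mathcal H=0,\ Y=0\}$. The displacement is then $2\mu(\partial_{P_X}|P_Y|,-\partial_X|P_Y|)$. Hence
$$S=\mathrm{id}+\mu\,(\partial_IZ,-\partial_\varphi Z)+O(\mu^2),\qquad Z=2\ell/r . \tag{6}$$

### 4.3 Most labels are good

Take any sequence of parameters with $\mu_n\to0$. It suffices to prove that $\mathcal Q\to1$ along a subsequence, so assume $\varepsilon_n\to\varepsilon_*\in[0,1]$.

Fix a small $d>0$. Choose compact intervals $B\subset\operatorname{int}B'$ such that, for large $n$, the interval $B$ contains all $I$ with $d\le\ell\le1-d$, while $\ell$ stays in a compact subset of $(0,1)$ on $B'$.

We claim that the labels in $\mathbb T\times B$ that are not good for $F_n$ have outer area tending to $0$.

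*Case $0<\varepsilon_*<1$.* By (4) and (5), $F_n\to(\varphi+\omega_{\varepsilon_*}(I),I)$, and $\omega_{\varepsilon_*}'>0$. The KAM theorem applies.

*Case $\varepsilon_*=1$.* Here $\gamma_n\to0$ and $\ell\to1-I$. In $C^\infty$,
$$\omega_{\varepsilon_n}=\pi+\gamma_n\Big(\frac\pi{2(1-I)^2}+o(1)\Big),\qquad Z\to\frac{2(1+m\cos\varphi)}{1-I}.$$
In $F_n^2$, the two reflections act at phases that differ by $\pi+o(1)$. The oscillating terms cancel, since in the limit
$$Z(\varphi,I)+Z(\varphi+\pi,I)=\frac4{1-I}.$$
Put $\lambda_n=4\mu_n+\pi\gamma_n$. Since $\gamma_n\ge0$, every error of size $o(\mu_n+\gamma_n)$ is $o(\lambda_n)$. By (6),
$$F_n^2=\mathrm{id}+\lambda_n\big((1-I)^{-2}+o(1),\ o(1)\big).$$
Lemma 1 applies to $F_n^2$.

*Case $\varepsilon_*=0$.* Write $\omega_\varepsilon=\Omega_\varepsilon/\varepsilon$. The function $\Omega_\varepsilon=\pi G/\ell$ is analytic in $(\varepsilon,I)$, and $\Omega_0=\pi(1-2I)^{-1/2}$.

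Cover $B$ by adjacent intervals of length $\varepsilon_n$. Let $[I_n,I_n+\varepsilon_n]$ be one over which the proportion of non-good labels is largest. Suppose this proportion does not tend to $0$. Pass to a subsequence along which it is bounded below, $I_n\to I_*$, and $\omega_{\varepsilon_n}(I_n)\to\omega_*$ modulo $2\pi$.

Put $I=I_n+\varepsilon_nJ$. The maps remain exact symplectic in $(\varphi,J)$. By (5), $S$ changes $J$ by only $O(\mu_n)$. Hence
$$F_n\to(\varphi+\omega_*+\Omega_0'(I_*)J,\ J)\quad\text{in }C^\infty(\mathbb T\times[-1,2]).$$
Since $\Omega_0'>0$, the KAM theorem gives a contradiction. The claim is proved.

An arc with a good label belongs to a quasi-periodic billiard orbit. Indeed, for each direction of motion, the label determines the collision point diffeomorphically, and $F^2$ corresponds to $\Phi_g^2$.

### 4.4 From area to Liouville measure

Let $M_0$ be the energy surface over $y\ge0$. It contains the billiard's energy surface, and its measure is $4\pi^2\varepsilon$. For each sign of $L$, Liouville measure is $(r^2/|L|)\,d\theta\,dr\,dp_r$ with $0<\theta<\pi$. After normalisation it becomes
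$$\frac{r^2}{4\pi^2G}\,d\theta\,d\varphi\,d\ell=\frac{r^2}{4\pi^2\ell}\,d\theta\,d\varphi\,dI .$$
Replacing the current phase $\varphi$ by the label of the arc is a shear with Jacobian $1$. Three sets have to be discarded.

- By (3), $\int_0^{2\pi}r^2d\varphi=2\pi G$. So $\ell$ is uniformly distributed, and the set $\ell\notin[d,1-d]$ has measure $2d$.
- On $\ell\ge d$ the density with respect to $d\theta\,d\varphi\,dI$ is at most $1/(\pi^2d)$. So the arcs with $\ell\in[d,1-d]$ and a non-good label have measure $o(1)$.
- The set $\{\ell\ge d,\ y<h\}$ has measure $o(1)$, since $\sin\theta\le2h/d^2$ there.

All remaining points lie on quasi-periodic billiard orbits. Hence $\liminf\mathcal Q\ge1-2d$, and $d$ was arbitrary. ∎

## 5. Proof of Theorem B

### 5.1 A formula for the rotation number

Put
$$U(s)=2Es^2+2s,\qquad P(s)=(1-s^2)(c-U(s)),\qquad s_-=\frac c{1+R}.$$
Then $U(s_-)=c$ and $c-U(\pm1)=D\mp2$. We have $s_-<1$ in $\mathrm I$ and $s_->1$ in $\mathrm{II}_+$. In both regions $P>0$ on $(-1,\min(1,s_-))$. Define
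$$T_-=\int_{-1}^0\frac{ds}{\sqrt P},\qquad T_+=\int_0^{\min(1,s_-)}\frac{ds}{\sqrt P},\qquad T=T_-+T_+,$$
and
$$\rho=\frac{T_+}{2T}\ \text{ in }\mathrm I,\qquad \rho=\frac{T_-}T\ \text{ in }\mathrm{II}_+. \tag{7}$$

Let $E<0$, and let $s_+>s_-$ be the other root of $U=c$. The quartic $P$ has four simple real roots, and it is also positive on $(\max(1,s_-),s_+)$. By Cauchy's theorem, the integral of $ds/\sqrt P$ over that interval equals $T$ too.

Use the classical elliptic coordinates $x+i(y-1)=\sinh(a+ib)$, with $0\le b\le\pi$ and $(a,b)\sim(-a,\pi-b)$. Put $\xi=\cosh a$ and $\eta=\sin b$. Then $r=\xi+\eta$, and the metric is $(\xi^2-\eta^2)(da^2+db^2)$. In the time $d\tau=dt/(\xi^2-\eta^2)$ the motion separates:
$$a'^2=U(\xi)-c,\qquad b'^2=c-U(\eta).$$
The separation constant is $c$ by (1), because $b'^2=r^2p_y^2$ on the wall. It follows that $\xi'^2=P(\xi)$ and $\eta'^2=P(\eta)$.

Reflection reverses $b'$ and leaves $(a,a')$ unchanged. Collisions are parametrised by $(a,a')$ at $b=0$.

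In $\mathrm I$, the coordinate $b$ returns to $0$ after time $2T_+$, while $(a,a')$ runs on one oval with period $4T$. So $\Phi_0$ is the rotation of $\mathbb R/\mathbb Z$ by $\rho$.

In $\mathrm{II}_+$, the coordinate $b$ passes from $0$ to $\pi$ in time $2T_+$, while $(a,a')$ runs on one of two ovals with period $2T$. The identification $(a,\pi)\sim(-a,0)$ exchanges the ovals. So $\Phi_0$ is the translation of $\mathbb R/\mathbb Z\times\mathbb Z/2$ by $(T_+/T,1)=(-\rho,1)$.

Consequently $(\partial_D\alpha)^2=(\partial_D\rho)^2$ for $E<0$. Both sides are analytic on each of the connected regions $\mathrm I$ and $\mathrm{II}_+$; for $T_+$ in $\mathrm I$, see (8). So the identity holds throughout both regions. At fixed $E$ we have $\partial_D=\partial_c$.

### 5.2 Monotonicity

*Region $\mathrm I$.* Differentiation under the integral gives $\partial_cT_-<0$. In $T_+$ substitute $U(s)=cv$ and use $U'=2\sqrt{1+2EU}$. Writing $s(\cdot)$ for the increasing inverse of $U$,
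$$T_+=\frac12\int_0^1\frac{dv}{\sqrt{(1-v)\,\big(1-s(cv)^2\big)\,\big(c^{-1}+2Ev\big)}}. \tag{8}$$
The last two factors under the root are positive and have negative $c$-derivative for $v>0$. So $\partial_cT_+>0$, and therefore $\partial_c\rho>0$.

*Region $\mathrm{II}_+$.* For $0<s<1$ put $q_\pm(s)=c-U(\pm s)$. Since $E>-\frac12$, the positive function $q_+$ is decreasing. Also $q_-=q_++4s$.

Let $\nu_\pm$ be the probability measures on $(0,1)$ proportional to $ds/\sqrt{(1-s^2)q_\pm}$. The density $d\nu_+/d\nu_-$ is proportional to $\sqrt{1+4s/q_+}$. Both it and $1/q_+$ are increasing. Chebyshev's integral inequality gives
$$-2\partial_c\log T_+=\int\frac{d\nu_+}{q_+}\ \ge\ \int\frac{d\nu_-}{q_+}\ >\ \int\frac{d\nu_-}{q_-}=-2\partial_c\log T_- .$$
So $\partial_c(T_-/T_+)>0$, and again $\partial_c\rho>0$.

*Region $\mathrm{II}_-$.* Here $-2E<D<-2$, and [F, Theorem 6] states that
$$\alpha=-\frac1{2K'(k)}\int_{s_0}^{-1}\frac{ds}{\sqrt{(s^2-1)(1-k^2s^2)}},\qquad k^2=\frac{D+4E-2R}{D+4E+2R},\qquad s_0=\frac{c+R}{c-R},$$
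where $K'$ is the complementary complete elliptic integral.

As $D\to-2E$, we have $s_0\to-1$ and $k^2\to(E-1)/(E+1)$. As $D\to-2$, we have $s_0\to3-4E$, $k\to0$ and $K'\to\infty$. In both limits $\alpha\to0$, so Rolle's theorem gives a zero of $\partial_D\alpha$. This proves part 1.

### 5.3 The ranges

Fix $-1<E<0$. There are four limits to compute.

- As $c\to0$, (8) gives $T_+\to0$, while $T_-$ stays bounded below. So $\rho\to0$.

- Let $E\ge-\frac12$ and $D\to2$. Then $P\to2(1-s)^2(1+s)(1+E+Es)$ and $s_-\to1$. By Fatou's lemma $T_+\to\infty$, while $T_-$ stays bounded. So $\rho\to\frac12$ in $\mathrm I$ and $\rho\to0$ in $\mathrm{II}_+$.

- Let $E<-\frac12$ and $D\to2$. Then $s_-$ tends to the simple root $-1-1/E<1$. The substitution $w^2=(-1-2E)(1+s)/(1-s)$ turns the limiting form $ds/\sqrt P$ into a constant multiple of $dw/\sqrt{1-w^2}$ on $(0,1)$. So $\rho\to\frac1\pi\arccos\sqrt{-1-2E}$.

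- As $R\to0$ in $\mathrm{II}_+$, we have $c-U\to(1+2Es)^2/(2|E|)$. Hence
$$\rho\to\int_0^{\pi/2}\frac{d\theta}{1-2E\cos\theta}\Big/\int_0^{\pi}\frac{d\theta}{1-2E\cos\theta}=\frac{\arccos(-2E)}\pi .$$

This proves part 2. If $\rho=k/q$ in lowest terms, the period is $q$ in $\mathrm I$ and $\operatorname{lcm}(2,q)$ in $\mathrm{II}_+$. This gives the count.

For $E\ge-\frac12$, every period $n\ge3$ occurs in $\mathrm I$. For $E<-\frac12$ only region $\mathrm I$ is present, and period $n$ occurs exactly when $\rho_1>1/n$. This is the stated inequality. ∎

The thresholds $-5/8$ and $-3/4$ for $n=3,4$ agree with the points where the periodicity curves of [F] and [GR] meet $D=2$.

## 6. Proof of Theorem C

### 6.1 The unperturbed recurrence

Let $g=0$. In this section $\theta$ is the angle from the $y$-axis, so $x=\tan\theta$ on the wall. Put $\Lambda=r^2\dot\theta=yp_x-xp_y$. Let $(\theta_j,p_j)$ be the $j$-th collision, and let $z_j$ be the value of $\sqrt c\,\Lambda$ on the flight that follows it.

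By (1), $p_y=\pm\sqrt c\cos\theta_j$ at the collision. Together with the energy equation, this gives
$$z_{j-1}+z_j=2\sqrt c\,p_j,\qquad z_{j-1}-z_j=2c\sin\theta_j,\qquad z_{j-1}z_j+cD=2c\cos\theta_j . \tag{9}$$
Conversely, a solution of (9) with $|\theta_j|<\pi/2$ is a point of the level $(D,E)$.

Along a flight put $\nu=\cos\theta-1/r=(y-1)/r$. Binet's equation gives $\nu_{\theta\theta}+\nu=-\Lambda^{-2}$, with $\nu=0$ and $\nu_\theta=\sqrt c/\Lambda$ at $\theta_j$. Thus $\Lambda^2\nu=\cos s-1+z_j\sin s$, where $s=\theta-\theta_j$. Its next zero gives
$$\theta_{j+1}-\theta_j=2\arctan z_j,\qquad \int_{\text{flight}}\frac{dt}{2r^2}=\frac{\theta_{j+1}-\theta_j}{2\Lambda}=\sqrt c\,\frac{\arctan z_j}{z_j}. \tag{10}$$
The case $z_j=0$ follows by continuity.

By (9), $2c(\cos\theta_j-z_j\sin\theta_j)=cD+z_j^2$. Inserting (10) into $z_{j+1}+z_{j-1}=2z_j-2c(\sin\theta_{j+1}-\sin\theta_j)$ then yields
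$$z_{j+1}+z_{j-1}=\frac{2(1-cD)z_j}{1+z_j^2}. \tag{11}$$
This is McMillan's recurrence [M].

### 6.2 The perturbation

For small $g$ we have $\ddot y<0$ during flights, so returns to the wall are transversal. Hence $\Phi_g$ is analytic in $(x,p,g)$ near each compact subset of $\Sigma$.

At fixed energy, the action $A=\int(p_x\,dx+p_y\,dy)$ of a flight from $(x,p)$ to $(x_1,p_1)$ has first variation
$$dA=p_1\,dx_1-p\,dx-\chi\,dg,\qquad \chi=\int\partial_gH\,dt=\int\frac{dt}{2r^2}.$$
Taking the exterior derivative shows that
$$\Phi_g=\Phi_0\circ\big(\mathrm{id}+gX_\chi+O(g^2)\big), \tag{12}$$
where $X_\chi$ is the Hamiltonian vector field of $\chi$ at $g=0$. Its sign convention plays no role. By (10), $\chi=\sqrt c\,(\arctan z_0)/z_0$.

### 6.3 Periodic levels

Fix a regular level of period $n$, and put $M=\sum_{j=0}^{n-1}\chi\circ\Phi_0^j$.

**Lemma 2.** *$M$ is non-constant on each component of the level.*

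We detect this through complex singularities, an idea used for elliptic billiards in [PR].

*Proof.* By (9), the level lies on the curve
$$\mathcal E:\ (z_{-1}z_0+cD)^2+(z_{-1}-z_0)^2=4c^2\quad\text{in }\mathbb P^1\times\mathbb P^1 .$$
Its discriminant with respect to $z_{-1}$ has the four roots given by $z_0^2=c(D+4E\pm2R)$. They are distinct because $c\,R\,(D^2-4)\ne0$. So $\mathcal E$ is smooth of genus one.

By (11), $\Phi=\Phi_0$ is the composition of the sheet exchange over $z_0$ with the exchange of the two coordinates. Both involutions have fixed points. As in [F], $\Phi$ is therefore a translation, and its order is $n$.

The function $z_0$ has two simple poles $P_\pm=(\mp i,\infty)$. By (11), $z_1(P_\pm)=\pm i$. So $\Phi P_\pm$ is a zero of $z_0\mp i$. By Abel's theorem, the other zero is $\Phi^{-1}P_\mp$. Hence
$$\operatorname{div}\frac{z_0-i}{z_0+i}=[\Phi P_+]-[\Phi^{-1}P_+]-[\Phi P_-]+[\Phi^{-1}P_-].$$

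Recall that $\arctan z=\frac1{2i}\log\frac{z-i}{z+i}+\text{const}$. Continue $M$ analytically to a point near $P_+$, and then once around $P_+$. There are two cases.

- If $P_-$ is not on the orbit of $P_+$, then $M$ changes by $\pi\sqrt c\,(1/z_1-1/z_{-1})$.
- Suppose $P_-=\Phi^kP_+$. The involution $(z_{-1},z_0)\mapsto(-z_{-1},-z_0)$ has no fixed point on $\mathcal E$, so it is a translation. It sends $P_+$ to $P_-$, so it equals $\Phi^k$. Then $z_{j+k}=-z_j$, and $M$ changes by twice the previous expression.

The function $1/z_1-1/z_{-1}$ equals $2/i$ at $P_+$, so it is not identically zero. A constant germ has no monodromy, which proves the lemma. ∎

Take analytic action-angle coordinates near a component $I=I_0$ of the level. By (12),
$$\Phi_g^n(\varphi,I)=\big(\varphi+\omega(I)+O(g),\ I\pm g\,\partial_\varphi M+O(g^2)\big),$$
where $\omega(I_0)\in2\pi\mathbb Z$. Theorem B gives $\omega'(I_0)\ne0$.

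In a thin annulus, the first fixed-point equation therefore has a unique analytic solution $I=I(\varphi,g)=I_0+O(g)$. After division by $g$, the second equation becomes
$$\partial_\varphi M(\varphi,I_0)+O(g)=0 .$$
The left side is analytic on the circle. By Lemma 2 it takes both signs for small $g$. So it has a finite, non-zero number of zeros. This proves part 1.

### 6.4 The separatrix

Let $-\frac12<E<0$ and $D=2$, so that $1<c<2$. Define $\lambda>0$ by $c=\cosh^2(\lambda/2)$.

The vertical orbit is the point $O=(0,0)\in\Sigma$, which is fixed for all small $g$. Linearising (9) and (10) gives
$$\operatorname{tr}d\Phi_0(O)=2-4c=-2\cosh\lambda .$$
The symmetry $\sigma(x,p)=(-x,-p)$ commutes with $\Phi_g$. The map $\sigma\Phi_0$ has multipliers $e^{\pm\lambda}$ at $O$.

Put $\operatorname{gd}u=\int_0^u\operatorname{sech}s\,ds$ and
$$\zeta(u)=\frac{\sinh\lambda}{\cosh u},\qquad \psi(u)=\operatorname{gd}u-\operatorname{gd}(u-\lambda).$$
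The addition formulas, with $\sin\operatorname{gd}=\tanh$ and $\cos\operatorname{gd}=\operatorname{sech}$, give
$$2c\sin\psi(u)=\zeta(u)+\zeta(u-\lambda),\qquad 2c(1-\cos\psi(u))=\zeta(u)\zeta(u-\lambda),$$
and
$$\psi(u)+\psi(u+\lambda)=\int_{-\lambda}^\lambda\operatorname{sech}(u+s)\,ds=2\arctan\zeta(u). \tag{13}$$
Also $0<\psi\le2\arccos c^{-1/2}<\pi/2$.

By (9), the values $\theta_0=-\psi(u)$, $z_{-1}=-\zeta(u-\lambda)$, $z_0=\zeta(u)$ define a point $w(u)$ of the level $D=2$. By (9), (10) and (13),
$$\sigma\Phi_0(w(u))=w(u+\lambda).$$
The curve $w$ is an immersion and tends to $O$ as $u\to\pm\infty$. It is therefore a homoclinic loop.

We use the Melnikov criterion for exact symplectic maps [DR]. For a perturbation of the form (12), it states that a non-degenerate critical point of
$$\mathcal M(u)=\sum_{j\in\mathbb Z}\big(\chi(w(u+j\lambda))-\chi(O)\big)$$
gives a transverse homoclinic point for all small $g\ne0$.

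Here $\mathcal M(u)=\sqrt c\sum_jN(u+j\lambda)$, where $N=(\arctan\zeta)/\zeta-1$ is even and decays exponentially with all its derivatives. Use (13) and the identity $\cosh u=\cosh(u+s)\cosh s-\sinh(u+s)\sinh s$ to obtain
$$N(u)=-\frac1{2\sinh\lambda}\int_{-\lambda}^\lambda\sinh s\,\tanh(u+s)\,ds .$$

For $k=k_l=2\pi l/\lambda$ with $l\ge1$,
$$\int_{\mathbb R}e^{-iku}\operatorname{sech}^2u\,du=\frac{\pi k}{\sinh(\pi k/2)},\qquad \int_{-\lambda}^\lambda e^{iks}\sinh s\,ds=-\frac{2ik\sinh\lambda}{1+k^2}.$$
Applying these to $N'$ gives
$$\int_{\mathbb R}N(u)e^{-iku}\,du=\frac{\pi k}{(1+k^2)\sinh(\pi k/2)}.$$
By Poisson summation,
$$\mathcal M(u)=\text{const}+\frac{2\pi\sqrt c}\lambda\sum_{l\ge1}\frac{k_l\cos k_lu}{(1+k_l^2)\sinh(\pi k_l/2)} .$$

All coefficients are positive, so $\mathcal M'(0)=0$ and $\mathcal M''(0)<0$. Thus $\sigma\Phi_g$ has a transverse homoclinic point. Since $(\sigma\Phi_g)^2=\Phi_g^2$, so does $\Phi_g$. The Birkhoff–Smale theorem gives the horseshoe. ∎
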